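\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The symmetry of Sadowsky's M\"obius band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since Sadowsky's work of 1930, the elastic M\"obius band has been assumed to be invariant under a half-turn. We prove this symmetry in Sadowsky's own model, in which the band is infinitely narrow and its midline has a single inflection point. The result holds for every equilibrium, whatever its energy, knot type, or number of twists. We also show that the curvature necessarily jumps at the inflection point, where the rulings meet the midline at $45^\circ$. Finally, we derive the model by $\Gamma$-convergence from Kirchhoff's energy on bands that bend to one side, and deduce that minimizers among such bands become symmetric as the width tends to zero.
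\end{abstract}

\maketitle

\section{Introduction}

A M\"obius band is made from a rectangle of length $\ell$ and width $\e$ by joining the short sides after an odd number of half twists. If the material is inextensible, the band is a developable surface and its elastic energy is due only to bending. For $\e\ll\ell$, Sadowsky \cite{Sa1} proposed to find its shape by minimizing
\begin{equation}\label{sad}
\frac12\int_0^\ell\frac{(\kappa^2+\tau^2)^2}{\kappa^2}\,ds,
\end{equation}
where $\kappa$ and $\tau$ are the curvature and the torsion of the midline. The principal normal of the midline is normal to the band, so it must come back reversed after one circuit. The midline has therefore at least one inflection point, see \cite{RR}. In the classical problem there is exactly one, called the singular point.

Sadowsky's description of the solution starts from the premise that a rotation by $180^\circ$ about the binormal at the singular point maps the band onto itself \cite{Sa2}. This \emph{flip symmetry} has remained a working hypothesis. It is built into Wunderlich's construction \cite{Wu}, and into the computations of Mahadevan and Keller \cite{MK}, Starostin and van der Heijden \cite{SH1,SH2}, and Moore and Healey \cite{MH}, who solve a boundary value problem on one half of the band and rotate the result. For closed rods with isotropic cross-section, Domokos and Healey \cite{DH} proved that all equilibria are flip-symmetric. Their argument depends on the isotropy. As Moore and Healey point out in \cite[Section~1]{MH}, no such result is available for strips, and non-symmetric equilibria have not been excluded.

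Other aspects of \eqref{sad} are better understood. Its conservation laws are studied in \cite{CP,SH2}, and Neukirch and Audoly \cite{NA} showed that its constitutive law can be inverted, a device that we shall use. Kirby and Fried \cite{KF} obtained \eqref{sad} as a $\Gamma$-limit, in a strong topology, for midlines without inflection points. Freddi, Hornung, Mora, and Paroni found that \eqref{sad} must be corrected if the curvature may change sign arbitrarily often \cite{FHMP1}. For the corrected functional they treated the M\"obius boundary conditions and proved that the midline at equilibrium is not planar \cite{FHMP3}.

In this paper we settle the symmetry question for the classical problem. No symmetry or smoothness is assumed, and the curvature is allowed to vanish. The results are the following.
\begin{itemize}
\item[(a)] Minimizers exist, and every local minimizer is an equilibrium (Lemma~\ref{exist}).
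\item[(b)] Every equilibrium is analytic on $[0,\ell]$, has positive curvature, and satisfies $\kappa=|\tau|>0$ on both sides of the singular point (Theorem~\ref{singular}).
\item[(c)] Every equilibrium is flip-symmetric (Theorem~\ref{symmetry}).
\item[(d)] The classical problem is the $\Gamma$-limit of Kirchhoff's energy on M\"obius bands whose mean curvature has one sign on the rectangle. Minimizers among these bands are asymptotically flip-symmetric (Theorem~\ref{Gamma} and Corollary~\ref{asym}).
\end{itemize}

The main result is (c). Besides the three classical first integrals, the equilibrium equations have a fourth one, which we call $K$. Unlike the force and the moment, $K$ has no reason to take the same value on the two sides of an inflection point. If there is only one such point, however, the two sides are joined by a regular arc, and the values must agree. When the curvature at the singular point is not zero, this is exactly the condition under which the solution coincides with its reversal. The delicate part is to exclude that the curvature vanishes there. In that case the in-plane bending moment would be an antiperiodic solution of a Hill equation, and we use $K$ to prove that this equation has none.

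We do not prove that the minimizer is unique, and for bands of positive width we obtain symmetry only in the limit. The restriction to one inflection point is part of the classical problem and is essential to our proof. We do not show that it holds automatically for minimizers of the corrected functional; see Remark~\ref{corrected}.

Section~\ref{statements} contains the definitions and the statements. All proofs are collected in Section~\ref{proofs}.

\section{Bands with one inflection point}\label{statements}

Let $\ell>0$ and $I=(0,\ell)$. With a \emph{strain} $\omega=(\kappa,\tau)\in L^2(I;\R^2)$ we associate the curve $\gamma$ and the frame $R=(t|n|b):\overline I\to SO(3)$ that solve
\begin{equation}\label{frenet}
\gamma'=t,\qquad t'=\kappa n,\qquad n'=-\kappa t+\tau b,\qquad b'=-\tau n,
\end{equation}
with $\gamma(0)=0$ and $R(0)$ equal to the identity. The vector $n$ is normal to the band and $b$ points across it. The band closes up into a M\"obius band if
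\begin{equation}\label{closed}
\gamma(\ell)=\gamma(0),\qquad t(\ell)=t(0),\qquad n(\ell)=-n(0),\qquad b(\ell)=-b(0).
\end{equation}
Sadowsky's energy is
$$
J(\omega):=\int_I W(\kappa,\tau)\,ds,\qquad
W(\kappa,\tau):=\begin{cases}
\frac12\big(\kappa+\tau^2/\kappa\big)^2&\text{if }\kappa>0,\\
0&\text{if }\kappa=\tau=0,\\
+\infty&\text{otherwise,}
\end{cases}
$$
and the admissible class is
$$
\A:=\{\omega\in L^2(I;\R^2):\ J(\omega)<\infty\text{ and \eqref{closed} holds}\}.
$$
Thus $\kappa\ge0$ on $I$, and the side to which the band bends changes only at the singular point $\gamma(0)=\gamma(\ell)$. As usual, self-contact is disregarded. The knot type and the number of half twists are not prescribed.

We write $V_t,V_n,V_b$ for the components of a vector $V$ in the moving frame. A strain $\omega\in\A$ is an \emph{equilibrium} if there are $F,M_0\in\R^3$ such that the moment $M:=M_0+F\times\gamma$ satisfies $(M_b,M_t)\in\partial W(\kappa,\tau)$ a.e.\ in $I$. Where $\kappa>0$ these are the usual equations
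$$
F'=0,\qquad M'+t\times F=0,\qquad M_b=\partial_\kappa W,\qquad M_t=\partial_\tau W .
$$
Since $F$ is constant and $M(\ell)=M(0)$, no external force or couple acts at the singular point.

\begin{lemma}\label{exist}
The class $\A$ is not empty and $J$ attains its minimum on it. Every local minimizer of $J$ in $\A$, with respect to the $L^2$ norm, is an equilibrium.
\end{lemma}

We now describe all equilibria, and then relate the model to bands of positive width.

\subsection{The singular point}

A smooth M\"obius band has zero curvature at its inflection point. The first theorem says that this never happens at equilibrium.

\begin{theorem}\label{singular}
Let $(\kappa,\tau)\in\A$ be an equilibrium. Then $\kappa$ and $\tau$ are real analytic on $[0,\ell]$, $\kappa>0$ on $[0,\ell]$, and
$$
\tau(0)=\tau(\ell),\qquad \kappa(0)=\kappa(\ell)=|\tau(0)|>0 .
$$
\end{theorem}

The curvature vector $\kappa n$ therefore jumps to its opposite at the singular point. The rulings, which are directed along $\tau t+\kappa b$, arrive there at $45^\circ$ to the midline and at a right angle to each other. This is the planar right triangle described in \cite{Sa2}.

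\subsection{The axis of symmetry}

Let $Q:=\diag(-1,-1,1)$ be the half-turn about the line through $\gamma(0)$ with direction $b(0)$.

\begin{theorem}\label{symmetry}
Let $(\kappa,\tau)\in\A$ be an equilibrium. Then, for every $s\in[0,\ell]$,
$$
\kappa(\ell-s)=\kappa(s),\qquad \tau(\ell-s)=\tau(s),
$$
and
$$
\gamma(\ell-s)=Q\gamma(s),\qquad n(\ell-s)=Qn(s),\qquad b(\ell-s)=-Qb(s).
$$
In particular, the axis of $Q$ meets the midline also at $s=\ell/2$, where it is normal to the band.
\end{theorem}

\subsection{Narrow bands}

Let $S_\e:=I\times(-\e/2,\e/2)$ and $S:=S_1$. For an isometric immersion $u\in W^{2,2}(S_\e;\R^3)$ we set $n_u:=\partial_2u\times\partial_1u$ and $(A_u)_{ij}:=n_u\cdot\partial^2_{ij}u$. We denote by $\A_\e$ the class of these immersions that satisfy
\begin{equation}\label{glue}
u(\ell,x_2)=u(0,-x_2),\qquad \partial_1u(\ell,x_2)=\partial_1u(0,-x_2)
\end{equation}
in the sense of traces, and $\tr A_u\ge0$ a.e.\ in $S_\e$. Kirchhoff's energy per unit width is
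$$
J_\e(u):=\frac1{2\e}\int_{S_\e}|A_u|^2\,dx.
$$
Given $u_\e\in\A_\e$, we define $\tilde u_\e$, $R_\e$, and $A_\e$ on $S$ by evaluating $u_\e$, $(\partial_1u_\e|n_{u_\e}|\partial_2u_\e)$, and $A_{u_\e}$ at $(x_1,\e x_2)$. We say that $u_\e$ \emph{converges to} $\omega\in\A$ if $\tilde u_\e\weak\gamma$ in $W^{2,2}(S;\R^3)$ and $R_\e\weak R$ in $W^{1,2}(S;\R^{3\times3})$.

\begin{theorem}\label{Gamma}
The functional $J$ on $\A$ is the $\Gamma$-limit of the functionals $J_\e$ on $\A_\e$. More precisely:
\begin{enumerate}
\item[(i)] {\rm(compactness and lower bound)} if $u_\e\in\A_\e$ and $\sup_\e J_\e(u_\e)<\infty$, then, up to rigid motions and to a subsequence, $u_\e$ converges to some $\omega\in\A$; along every convergent sequence,
$$
\liminf_{\e\to0}J_\e(u_\e)\ge J(\omega);
$$
\item[(ii)] {\rm(upper bound)} every $\omega\in\A$ is the limit of some $u_\e\in\A_\e$ with
$$
\limsup_{\e\to0}J_\e(u_\e)\le J(\omega).
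$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{asym}
Let $u_\e\in\A_\e$ satisfy $J_\e(u_\e)-\inf_{\A_\e}J_\e\to0$. Then there are half-turns $Q_\e$ of $\R^3$ such that, as $\e\to0$,
$$
\sup_{x\in S}|\tilde u_\e(\ell-x_1,-x_2)-Q_\e(\tilde u_\e(x))|
+\int_S|A_\e(\ell-x_1,-x_2)-A_\e(x)|^2\,dx\to0 .
$$
\end{corollary}

\begin{remark}\label{corrected}
Without the sign condition on $\tr A_u$, the limit density is the corrected one of \cite{FHMP1}. It equals $W(|\kappa|,\tau)$ for $|\kappa|\ge|\tau|$ and $2\tau^2$ otherwise, and it is the convex envelope of $W(|\kappa|,\tau)$. By \eqref{conj} below, its conjugate is $W^*(|M_b|,M_t)$. Hence the two constitutive laws agree wherever $M_b>0$.

Consider an equilibrium of the corrected functional under \eqref{closed}. Since $M_b(\ell)=-M_b(0)$, the bending moment $M_b$ vanishes somewhere on the band. Suppose that it vanishes at only one point. Placing $s=0$ there, and reversing $n$ and $b$ if necessary, we obtain an equilibrium in $\A$. Theorems~\ref{singular} and~\ref{symmetry} therefore apply to it as well.
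\end{remark}

\section{Proofs}\label{proofs}

The function $W$ is convex and lower semicontinuous, and $2W\ge\kappa^2+\tau^2$. To compute its conjugate, write $(\kappa,\tau)=a(\cos^2\varphi,\sin\varphi\cos\varphi)$ with $a\ge0$ and $|\varphi|<\pi/2$. Then $W=a^2/2$ and
$$
\kappa M_b+\tau M_t=\frac a2\,(M_b+M_b\cos2\varphi+M_t\sin2\varphi).
$$
Taking the supremum over $\varphi$ and $a$ we find
\begin{equation}\label{conj}
W^*(M_b,M_t)=\frac{\mu^2}2,\qquad\text{where}\quad \rho:=\sqrt{M_b^2+M_t^2},\quad \mu:=\frac{M_b+\rho}2 .
\end{equation}
Thus the relation $(M_b,M_t)\in\partial W(\kappa,\tau)$ is equivalent to $(\kappa,\tau)=\nabla W^*(M_b,M_t)$, that is,
\begin{equation}\label{law}
\kappa=\frac{\mu^2}{\rho},\qquad \tau=\frac{\mu M_t}{2\rho},
\end{equation}
with $\kappa=\tau=0$ if $\rho=0$; compare \cite{NA}. The right-hand sides are positively one-homogeneous and analytic away from the origin. In particular, they are Lipschitz.

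We shall twice need to restore the conditions \eqref{closed} after a perturbation. As in \cite{Ho,FHMP3} we use a finite-dimensional correction, which here must also preserve the sign of $\kappa$. Let $\C$ be the convex cone of all $(\kappa,\tau)\in C_c^\infty(I;\R^2)$ with $\kappa\ge0$ and $\operatorname{supp}\tau\subset\{\kappa>0\}$. Note that $J$ is finite on $\C$.

Fix $\omega\in\A$. For strains near $\omega$ in $L^2$ we define
$$
\Phi:=\Big(\gamma(\ell),\ \log\big(R(\ell)\diag(1,-1,-1)\big)\Big)\in\R^3\times\R^3,
$$
where skew-symmetric matrices are identified with their axial vectors. The map $\Phi$ is of class $C^1$ and vanishes exactly when \eqref{closed} holds. Let $T:=D\Phi(\omega)$. A variation $\delta\omega=(\delta\kappa,\delta\tau)$ rotates the frame at $s$ by the vector $\int_0^s(\delta\tau\,t+\delta\kappa\,b)$. Since $\gamma(\ell)=0$, an integration by parts gives
\begin{equation}\label{T}
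(F,M_0)\cdot T\delta\omega=\int_I(M_b\,\delta\kappa+M_t\,\delta\tau)\,ds,\qquad M=M_0+F\times\gamma,
\end{equation}
for all $F,M_0\in\R^3$.

\begin{lemma}\label{closing}
Let $\omega\in\A$.
\begin{enumerate}
\item[(i)] The $L^2$ closure of $\C$ is $\{\kappa\ge0\}$. There are $\omega_j\in\C$ with $\omega_j\to\omega$ in $L^2$ and $\limsup_jJ(\omega_j)\le J(\omega)$.
\item[(ii)] There are a closed ball $U\subset\R^6$ centred at $0$ and an affine map $\zeta:U\to\C$ such that $T(\zeta(\xi)-\omega)=\xi$ and $\sup_UJ\circ\zeta<\infty$.
\item[(iii)] Let $Z:U\to L^2(I;\R^2)$ be affine, with $T(Z(\xi)-\omega)=\sigma\xi$ for some $\sigma>0$. If $\theta>0$ is small enough and $\tilde\omega$ is close enough to $\omega$, depending on $\theta$, then $(1-\theta)\tilde\omega+\theta Z(\xi)$ satisfies \eqref{closed} for some $\xi\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given a strain with $\kappa\ge0$, extend it by zero, mollify it, and add a small positive constant to $\kappa$. Then multiply $\kappa$ and $\tau$ by cut-off functions $\chi_1,\chi_2\in C_c^\infty(I;[0,1])$, respectively, with $\chi_1=1$ on $\operatorname{supp}\chi_2$. The result belongs to $\C$ and can be made arbitrarily close to the given strain. Mollification does not increase $J$, by Jensen's inequality, and neither does the cut-off. Adding $\delta$ to $\kappa$ increases $\sqrt{2W}$ by at most $\delta$.

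(ii) We claim that $0$ is an interior point of the convex set $T(\C-\omega)\subset\R^6$. It then lies in the interior of a simplex with vertices in this set, and $\zeta$ is obtained by barycentric interpolation.

If the claim fails, there is $(F,M_0)\ne0$ such that $(F,M_0)\cdot T(\hat\omega-\omega)\le0$ for all $\hat\omega\in\C$. By (i) and \eqref{T} this means that $M_t=0$, $M_b\le0$, and $\kappa M_b=0$ a.e. Since $M_t'=\kappa M_n$, the vector $M$ vanishes a.e.\ on $\{\kappa>0\}$. This set has positive measure, because $\gamma$ is closed. The derivative of a Sobolev function vanishes a.e.\ on its zero set, so $F\times t=0$ and then $F\times n=0$ a.e.\ on $\{\kappa>0\}$. Hence $F=0$ and $M_0=0$, a contradiction.

(iii) We have $\Phi((1-\theta)\omega+\theta Z(\xi))=\theta\sigma\xi+o(\theta)$ uniformly on $U$. For $\theta$ and $\tilde\omega$ as in the statement, the continuous map
$$
\xi\mapsto\xi-\frac1{\theta\sigma}\,\Phi\big((1-\theta)\tilde\omega+\theta Z(\xi)\big)
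$$
therefore sends $U$ into itself. It has a fixed point by Brouwer's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exist}]
An interval with constant strain $(1,0)$ or $(1,1)$ multiplies $R$ on the right by a rotation about $e_3$ or $e_1+e_3$. Finite products of such rotations exhaust $SO(3)$. Hence, on some interval, there is a piecewise constant strain with $\kappa=1$ whose frame ends at $\diag(1,-1,-1)$ and whose tangent takes all six values $\pm e_i$. We close the curve by inserting straight segments in these six directions, and rescale it to length $\ell$. This shows that $\A\ne\emptyset$.

A minimizing sequence is bounded in $L^2$. Weak convergence of the strains implies uniform convergence of the curves and frames, and $J$ is weakly lower semicontinuous. Thus the minimum is attained.

Let now $\omega$ be a local minimizer, and set
$$
g(\xi):=\inf\{J(\hat\omega):\ T(\hat\omega-\omega)=\xi\},\qquad\xi\in\R^6 .
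$$
This function is convex and non-negative, and it is finite near $0$ by Lemma~\ref{closing}--(ii). We claim that $g(0)=J(\omega)$. Otherwise there is $\hat\omega$ with $T(\hat\omega-\omega)=0$ and $J(\hat\omega)<J(\omega)$. For small $\sigma>0$ the map $Z:=(1-\sigma)\hat\omega+\sigma\zeta$ satisfies $\sup_UJ\circ Z<J(\omega)$. Lemma~\ref{closing}--(iii) with $\tilde\omega=\omega$ then gives elements of $\A$ arbitrarily close to $\omega$ and, by convexity, of smaller energy. This proves the claim.

Choose $(F,M_0)\in\partial g(0)$. By \eqref{T},
$$
J(\hat\omega)\ge J(\omega)+\int_I(M_b,M_t)\cdot(\hat\omega-\omega)\,ds\qquad\text{for all }\hat\omega\in L^2(I;\R^2).
$$
Taking $\hat\omega=\nabla W^*(M_b,M_t)$ we get $\int_I\big(W(\omega)+W^*(M_b,M_t)-(M_b,M_t)\cdot\omega\big)\,ds\le0$. The integrand is non-negative, so it vanishes a.e. Hence $\omega$ is an equilibrium.
\end{proof}

From here to the end of the proof of Theorem~\ref{symmetry}, $\omega$ is a fixed equilibrium. By \eqref{law} it is continuous on $[0,\ell]$. The components of $F$ and $M$ form a $C^1$ solution of
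\begin{equation}\label{ode}
\begin{aligned}
F_t'&=\kappa F_n,&\quad F_n'&=-\kappa F_t+\tau F_b,&\quad F_b'&=-\tau F_n,\\
M_t'&=\kappa M_n,& M_n'&=-\kappa M_t+\tau M_b+F_b,& M_b'&=-\tau M_n-F_n.
\end{aligned}
\end{equation}
With \eqref{law}, this is an autonomous system with locally Lipschitz right-hand side, so its Cauchy problem has a unique solution. By \eqref{closed},
\begin{equation}\label{bc}
(F_t,F_n,F_b,M_t,M_n,M_b)(\ell)=(F_t,-F_n,-F_b,M_t,-M_n,-M_b)(0).
\end{equation}

We record what happens at a point $s_0\in[0,\ell]$ with $\mu(s_0)=0$, that is, with $M_t(s_0)=0$ and $M_b(s_0)\le0$. Keep $F_t,F_n,F_b$ constant and set
\begin{equation}\label{straight}
M_t=0,\qquad M_n=M_n(s_0)+(s-s_0)F_b,\qquad M_b=M_b(s_0)-(s-s_0)F_n .
\end{equation}
These functions solve \eqref{ode}, with $\kappa=\tau=0$, on the interval where the last of them is non-positive. By uniqueness, the equilibrium coincides with them there.

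We introduce the quantities
$$
y:=\frac{M_t}2,\qquad G:=F_b-\mu y,\qquad r^2:=\mu^2+y^2,\qquad q:=\frac{\kappa\mu}2 .
$$
Where $\mu>0$ we also set $\eta:=y/\mu$. Since $\mu^2-\mu M_b=y^2$, we have there
\begin{equation}\label{param}
M_b=\mu(1-\eta^2),\qquad \rho=\mu(1+\eta^2)=\frac{r^2}\mu,\qquad \kappa=\frac{\mu}{1+\eta^2},\qquad\tau=\eta\kappa .
\end{equation}

\begin{lemma}\label{integrals}
We have $M_b(0)=M_b(\ell)=0$ and $\mu>0$ on $I$. The functions
$$
H:=F_t+\frac{\mu^2}2,\qquad c:=F\cdot M,\qquad
K:=G^2+\frac{\mu^2M_n^2}4+\frac{y^4}4-Hy^2+cy
$$
are constant on $[0,\ell]$, and $H>0$. Moreover,
\begin{equation}\label{hillM}
M_n'=G,\qquad G'=-qM_n\qquad\text{on }[0,\ell].
\end{equation}
\end{lemma}

\begin{proof}
Clearly $c=F\cdot M_0$. By \eqref{law} and \eqref{ode},
\begin{equation}\label{muprime}
(\mu^2/2)'=\kappa M_b'+\tau M_t'=-\kappa F_n=-F_t',
\end{equation}
so $H$ is constant. Since $\int_IF_t\,ds=F\cdot(\gamma(\ell)-\gamma(0))=0$ and $\kappa\not\equiv0$, we have $2H\ell=\int_I\mu^2\,ds>0$.

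By \eqref{bc} and the constancy of $H$ we have $\mu(0)=\mu(\ell)$. On the other hand, \eqref{bc} and \eqref{conj} give $\mu(0)-\mu(\ell)=M_b(0)$. Hence $M_b(0)=M_b(\ell)=0$.

Suppose that $\mu(s_0)=0$ for some $s_0\in I$. If $F_n(s_0)=0$, then \eqref{straight} holds on $[0,\ell]$ and $\gamma$ is a segment. If $F_n(s_0)\ne0$, then \eqref{straight} holds up to one endpoint of $I$, at which $M_b<0$. Both are impossible. So $\mu>0$ on $I$, and the solution is analytic there.

On $I$, \eqref{param} gives $-\kappa M_t+\tau M_b=-\kappa y(1+\eta^2)=-\mu y$, whence $M_n'=G$. By \eqref{muprime} we have $y\mu'=-\tau F_n=F_b'$. Since $y'=\kappa M_n/2$, it follows that $G'=-\mu y'=-qM_n$. Both equations extend to $[0,\ell]$ by continuity.

Substituting $F_t=H-\mu^2/2$, $F_b=G+\mu y$, and $\mu M_b=\mu^2-y^2$ in the definition of $c$, we find
\begin{equation}\label{c}
c=2Hy-y^3+F_nM_n+GM_b .
\end{equation}
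The derivatives of the first two terms of $K$ are
$$
(G^2)'=-2\mu Gy',\qquad
\Big(\frac{\mu^2M_n^2}4\Big)'=-\frac{\kappa F_nM_n^2}2+\frac{\mu^2M_nG}2=(\rho G-F_nM_n)\,y' .
$$
As $2\mu-\rho=M_b$, we conclude from \eqref{c} that
$$
K'=\big(-GM_b-F_nM_n+y^3-2Hy+c\big)\,y'=0\qquad\text{on }I.
$$
Finally, $K$ is continuous on $[0,\ell]$.
\end{proof}

The proof of Theorem~\ref{singular} rests on two identities, in which the sign is decided by the constant
$$
D:=|F|^2-H^2-K .
$$
A dot will denote the derivative $(1+\eta^2)\,d/ds$, and we set $v:=\dot\mu/\mu$.

\begin{lemma}\label{identities}
On $I$ we have $v=-F_n/\mu$ and
\begin{gather}
\dot v+\frac{r^2}4=-\frac D{r^2}-(1+\eta^2)(\eta')^2,\label{id1}\\
\rho''+q\rho=\kappa\Big(H+2(\eta')^2+\frac{2Dy^2}{r^4}\Big).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{ode}, \eqref{param}, \eqref{hillM}, and \eqref{muprime} we obtain
$$
\dot\mu=-F_n,\qquad \dot y=\frac{\mu M_n}2,\qquad \dot\eta=\frac{M_n}2-\eta v,\qquad \dot M_n=(1+\eta^2)G,
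$$
and
\begin{equation}\label{Fn}
-\frac{\dot F_n}\mu=F_t-\eta F_b=H-\frac{\mu^2}2-y^2-\eta G .
\end{equation}
Since $\dot v=-\dot F_n/\mu-v^2$, it follows that
$$
\dot v+\frac{r^2}4=-E,\qquad\text{where}\quad E:=v^2+\eta G-H+\frac{\mu^2+3y^2}4 .
$$
We now expand $|F|^2=(H-\mu^2/2)^2+F_n^2+(G+\mu y)^2$ and insert \eqref{c} in $K$. This gives
$$
D=\Big(F_n^2-yF_nM_n-\frac{\mu^2M_n^2}4\Big)+yG(2\mu-M_b)-Hr^2+\frac{r^2(\mu^2+3y^2)}4 .
$$
Since $F_n=-\mu v$, the first bracket equals $r^2v^2-\mu^2\dot\eta^2$. Also, $y(2\mu-M_b)=y\rho=\eta r^2$. Therefore
$$
D=r^2E-\mu^2\dot\eta^2=r^2\big(E-(1+\eta^2)(\eta')^2\big),
$$
which proves \eqref{id1}.

To prove \eqref{id2}, set $a:=\eta'$, so that $(1+\eta^2)a=M_n/2-\eta v$. We differentiate this relation and use \eqref{id1}:
$$
\dot a=\frac G2-av-2\eta a^2-\frac{\eta\dot v}{1+\eta^2}
=\frac G2-av-\eta a^2+\frac{\eta\mu^2}4+\frac{\eta\mu^2D}{r^4}.
$$
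By \eqref{param}, $\rho'=-F_n+2ya$. Differentiating once more,
$$
\frac{\rho''}\kappa=\frac{(1+\eta^2)\rho''}\mu=-\frac{\dot F_n}\mu+M_na+2\eta\dot a .
$$
We substitute \eqref{Fn}, the formula for $\dot a$, and $M_n=2(1+\eta^2)a+2\eta v$. The terms containing $G$ and $v$ cancel, and there remains
$$
\frac{\rho''}\kappa=H-\frac{r^2}2+2a^2+\frac{2Dy^2}{r^4}.
$$
Since $q\rho=\kappa r^2/2$, this is \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular}]
By Lemma~\ref{integrals} and \eqref{bc} we have $y(\ell)=y(0)$ and $\mu(\ell)=\mu(0)=|y(0)|$. It is enough to show that $\mu(0)>0$. Indeed, then $\mu>0$ on $[0,\ell]$, so that the solution of \eqref{ode} is analytic and $\kappa>0$ on $[0,\ell]$. Moreover $\eta(0)=\eta(\ell)=\pm1$, and \eqref{param} gives the remaining assertions.

Assume by contradiction that $\mu(0)=0$. Then $M_t$ and $M_b$ vanish at both endpoints.

\smallskip
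\emph{Step 1: behaviour at the endpoints.}
If $F_n(0)\ge0$, then \eqref{straight} holds on $[0,\ell]$, which is impossible. Hence $p:=-F_n(0)=F_n(\ell)>0$. Evaluating the constants at $s=0$ we find $H=F_t(0)$ and $K=F_b(0)^2$, so that
\begin{equation}\label{Dpos}
D=p^2>0 .
\end{equation}
By \eqref{ode}, $M_t'$ vanishes at both endpoints, while $M_b'(0)=p$ and $M_b'(\ell)=-p$. Let $d:=\min\{s,\ell-s\}$. As $d\to0$ we have $M_t=o(d)$, and $M_b$, $\rho$, $\mu$ are all equal to $pd+o(d)$. Using $v=-F_n/\mu$, $q\le\mu^2/2$, and $\rho\rho'=M_tM_t'+M_bM_b'$, we infer that
\begin{equation}\label{ends}
v=O(d^{-1}),\qquad q=O(d^2),\qquad \rho'(0^+)=p,\qquad\rho'(\ell^-)=-p .
\end{equation}

We consider the Hill equation
\begin{equation}\label{hill}
w''+qw=0\qquad\text{on }[0,\ell],
\end{equation}
whose coefficient is continuous on $[0,\ell]$ and positive on $I$. Since $G=F_b$ at the endpoints, \eqref{hillM} and \eqref{bc} show that $w=M_n$ is a solution with
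\begin{equation}\label{anti}
w(\ell)=-w(0),\qquad w'(\ell)=-w'(0).
\end{equation}

\smallskip
\emph{Step 2: if $w$ solves \eqref{hill}, with $w(s_0)>0$ and $w'(s_0)=0$ for some $s_0\in[0,\ell)$, then $w'<0$ on $(s_0,\ell]$.}
Certainly $w'<0$ immediately to the right of $s_0$. Suppose that $w'$ has a first zero $s_1\in(s_0,\ell]$. Then $w$ decreases on $[s_0,s_1]$ and $\int_{s_0}^{s_1}qw\,ds=0$, so $w(s_1)<0$. Let
$$
B:=4vw'+\mu^2w .
$$
Since $(1+\eta^2)w''=-\mu^2w/2$, we have
$$
\dot B=4\dot vw'-2v\mu^2w+2v\mu^2w+r^2w'=(4\dot v+r^2)\,w' .
$$
By \eqref{id1} and \eqref{Dpos}, the function $B$ is strictly increasing on $(s_0,s_1)$.

The product $vw'$ tends to zero at $s_0$ and at $s_1$. This is obvious at an interior point. At an endpoint of $I$ it follows from \eqref{ends}, because \eqref{hill} then gives $w'=O(d^3)$. Therefore
$$
B(s_0^+)=\mu(s_0)^2w(s_0)\ge0\ge\mu(s_1)^2w(s_1)=B(s_1^-),
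$$
a contradiction.

\smallskip
\emph{Step 3: the monodromy of \eqref{hill} is hyperbolic.}
Let $w_0$ and $w_1$ be the solutions whose Cauchy data at $s=0$ are $(1,0)$ and $(0,1)$, respectively. By Step~2, $w_0'(\ell)<0$.

The function $w_1$ has a zero in $I$. Otherwise $w_1>0$ on $I$, and by \eqref{id2}, \eqref{Dpos}, and $H>0$ we would have
$$
(w_1\rho'-w_1'\rho)'=w_1(\rho''+q\rho)>0\qquad\text{on }I.
$$
This is impossible, because by \eqref{ends} the function $w_1\rho'-w_1'\rho$ tends to $0$ at $s=0$ and to $-pw_1(\ell)\le0$ at $s=\ell$. Before its first zero in $I$, the function $w_1$ has a positive maximum. By Step~2 it decreases strictly from there on. Hence $w_1(\ell)<0$.

The monodromy matrix
$$
\begin{pmatrix}w_0(\ell)&w_1(\ell)\\ w_0'(\ell)&w_1'(\ell)\end{pmatrix}
$$
has determinant one and negative off-diagonal entries. The product of its diagonal entries is thus greater than one, and its trace has modulus greater than two. In particular, $-1$ is not an eigenvalue.

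\smallskip
\emph{Step 4: conclusion.}
By Step~3 and \eqref{anti}, $M_n\equiv0$. Since $M_t'=\kappa M_n$ and $M_t(0)=0$, we get $M_t\equiv0$, and so $\tau\equiv0$ by \eqref{law}. But then $b$ is constant, which contradicts $b(\ell)=-b(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
The functions $\mu$, $y$, and $M_n^2$ take the same values at $0$ and at $\ell$, whereas $F_b$ changes sign. Hence, by Lemma~\ref{integrals},
$$
0=K(\ell)-K(0)=G(\ell)^2-G(0)^2=4\mu(0)\,y(0)\,F_b(0).
$$
We have just proved that $\mu(0)=|y(0)|>0$. Therefore
\begin{equation}\label{fixed}
F_b(0)=M_b(0)=0 .
\end{equation}

The law \eqref{law} does not involve $M_n$ or $F_n$. Inspection of \eqref{ode} then shows that
$$
s\mapsto(F_t,-F_n,F_b,M_t,-M_n,M_b)(\ell-s)
$$
is again a solution. By \eqref{bc} its value at $s=0$ is $(F_t,F_n,-F_b,M_t,M_n,-M_b)(0)$. By \eqref{fixed} this is the initial value of the original solution. The two solutions thus coincide, and \eqref{law} yields $\kappa(\ell-s)=\kappa(s)$ and $\tau(\ell-s)=\tau(s)$.

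Consequently, $s\mapsto(Q\gamma,-Qt,Qn,-Qb)(\ell-s)$ solves \eqref{frenet}. By \eqref{closed} and the definition of $Q$, it has the same initial value as $(\gamma,t,n,b)$. Hence the two are equal. In particular, $Q$ fixes $\gamma(\ell/2)$ and $n(\ell/2)$.
\end{proof}

The proof of Theorem~\ref{Gamma} follows the scheme of \cite{FHMP1,FHMP2}: the constraint on the determinant is relaxed in the lower bound, and ruled surfaces give the upper bound. With our sign condition, the constraint relaxes to the cone of positive semidefinite matrices. We use the fact that every $W^{2,2}$ isometric immersion of a planar domain satisfies $\partial^2_{ij}u=(A_u)_{ij}n_u$ and $\det A_u=0$ a.e., see \cite{FJM}. For $u\in\A_\e$, the matrix $A_u$ is therefore positive semidefinite and $|A_u|=\tr A_u$.

\begin{proof}[Proof of Theorem~\ref{Gamma}--(i)]
The energy bound gives $\|A_\e\|_{L^2}+\|\partial_1R_\e\|_{L^2}\le C$ and $\|\partial_2R_\e\|_{L^2}\le C\e$. Moreover, $\nabla\tilde u_\e=(R_\e e_1|\e R_\e e_3)$. After subtracting the mean value of $\tilde u_\e$ and passing to a subsequence, we have $\tilde u_\e\weak\gamma$ in $W^{2,2}$, $R_\e\weak R=(t|n|b)$ in $W^{1,2}$, and $A_\e\weak A$ in $L^2$. Here $\gamma$ and $R$ depend only on $x_1$, $\gamma'=t$, and $R$ takes values in $SO(3)$. A fixed rigid motion normalizes $\gamma(0)$ and $R(0)$.

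Since $R_\e\to R$ strongly in $L^2$, we can pass to the limit in the equations for $\partial_1R_\e$. We obtain \eqref{frenet} with $\kappa=A_{11}$ and $\tau=-A_{12}$. By continuity of the trace, \eqref{glue} gives \eqref{closed}.

The matrix $A$ is positive semidefinite a.e., since this is a closed convex condition. Hence $\kappa\ge0$, $\tau=0$ where $\kappa=0$, and $A_{22}\ge\tau^2/\kappa$ where $\kappa>0$. It follows that
\begin{equation}\label{liminf}
\liminf_{\e\to0}J_\e(u_\e)=\liminf_{\e\to0}\frac12\int_S(\tr A_\e)^2\,dx\ge\frac12\int_S(\tr A)^2\,dx\ge J(\kappa,\tau).
\end{equation}
In particular, $(\kappa,\tau)\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gamma}--(ii)]
Let $\omega_j$ and $\zeta$ be as in Lemma~\ref{closing}. For small $\theta$ and large $j$ there is $\xi\in U$ such that $(1-\theta)\omega_j+\theta\zeta(\xi)\in\A\cap\C$. The energy of this strain is at most $(1-\theta)J(\omega_j)+C\theta$. Letting $j\to\infty$ and then $\theta\to0$, we see by a diagonal argument that it suffices to consider $\omega\in\A\cap\C$.

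In this case $\tau=\eta\kappa$ for some $\eta\in C_c^\infty(I)$. For small $\e$ the map $(s,z)\mapsto(s+z\eta(s),z)$ is a diffeomorphism of $\overline S_\e$ onto itself. As in \cite{Wu}, we define $u_\e$ by
$$
u_\e(s+z\eta(s),z):=\gamma(s)+z\big(b(s)+\eta(s)t(s)\big).
$$
Since $(b+\eta t)'=\eta't$, differentiation gives $\partial_1u_\e=t(s)$ and $\partial_2u_\e=b(s)$ at the point $(s+z\eta(s),z)$. Thus $u_\e$ is an isometric immersion, and at the same point
$$
A_{u_\e}=\frac{\kappa}{1+z\eta'}\begin{pmatrix}1&-\eta\\-\eta&\eta^2\end{pmatrix}.
$$
Because $\eta$ vanishes near the endpoints, \eqref{glue} follows from \eqref{closed}. So $u_\e\in\A_\e$. The formulas above show that $u_\e$ converges to $\omega$ and that
$$
\lim_{\e\to0}J_\e(u_\e)=\frac12\int_I\kappa^2(1+\eta^2)^2\,ds=J(\omega).
$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asym}]
By Theorem~\ref{Gamma}, every sequence $\e\to0$ has a subsequence along which, up to rigid motions, $u_\e$ converges to a minimizer $\omega$ of $J$ in $\A$, $J_\e(u_\e)\to J(\omega)$, and $A_\e\weak A$. By Lemma~\ref{exist}, Theorems~\ref{singular} and~\ref{symmetry} apply to $\omega$. Equality holds in \eqref{liminf}, so that
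$$
A=\begin{pmatrix}\kappa&-\tau\\-\tau&\tau^2/\kappa\end{pmatrix},\qquad
\|A\|_{L^2}^2=2J(\omega)=\lim_{\e\to0}\|A_\e\|^2_{L^2}.
$$
Hence $A_\e\to A$ strongly in $L^2$. Also, $\tilde u_\e\to\gamma$ uniformly, by compact embedding. Since $A(\ell-x_1)=A(x_1)$ and $\gamma(\ell-x_1)=Q\gamma(x_1)$, the infimum over all half-turns of the quantity in the statement tends to zero along the subsequence. This infimum is invariant under rigid motions and the sequence was arbitrary, so the proof is complete.
\end{proof}

\end{document}
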